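\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[mathcal]{eucal}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\RG}{RG}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{section}

\title[Full Hausdorff spectra by counting generators]{Full Hausdorff
  spectra of pro-$p$ groups by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Garaialde Oca\~na, Garrido and Klopsch proved that finitely
  generated pro-$p$ groups of positive rank gradient have full
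  Hausdorff spectrum with respect to the Frattini series. They proved
  the same for non-abelian free pro-$p$ groups and non-soluble
  Demushkin groups with respect to the Zassenhaus series and iterated
  verbal filtrations. We give short proofs of these theorems, including
  their versions for direct products.

  For the Zassenhaus series, a count of commutators and the
  Golod--Shafarevich inequality replace the theory of free and
  one-relator Lie algebras. The argument treats free and Demushkin
  groups together, for all primes. It applies without change to the
  lower $p$-series, where the case of Demushkin groups had been left
  open. For the Frattini series and for iterated verbal filtrations,
  it realises every dimension by a proper limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the possible sizes of closed subgroups in free
pro-$p$ groups and their relatives, where $p$ is an arbitrary prime.
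The symbols $\le_\mathrm{c}$ and $\le_\mathrm{o}$ stand for closed and
open subgroups. We also use \emph{abstract} subgroups, which need not be
closed. Generation is meant topologically for pro-$p$ groups and
algebraically for abstract subgroups.

Let $G$ be an infinite finitely generated pro-$p$ group, and write
$\dd(G)$ for its minimal number of generators. The \emph{rank gradient}
of $G$ is
\[
  \RG(G)=\inf_{U\le_\mathrm{o}G}\frac{\dd(U)-1}{|G:U|}.
\]
A \emph{filtration} of $G$ is a chain
$\mathcal S\colon G=G_0\supseteq G_1\supseteq\ldots$ of open normal
subgroups with trivial intersection. It defines a metric on $G$. By work
of Abercrombie~\cite{Ab94} and of Barnea and Shalev~\cite{BaSh97}, the
resulting Hausdorff dimension of $H\le_\mathrm{c}G$ is
\[
  \hdim_G^{\mathcal S}(H)=\varliminf_{n\to\infty}
  \frac{\ell_n(H)}{\ell_n(G)},
  \qquad\text{where}\quad \ell_n(H)=\log_p|HG_n:G_n|.
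\]
The dimension is called \emph{strong} if the lower limit is a limit. The
\emph{Hausdorff spectrum} $\hspec^{\mathcal S}(G)$ is the set of the
dimensions of all closed subgroups, and it is \emph{full} if it
equals~$[0,1]$.

Three standard filtrations are the \emph{Frattini series}, the
\emph{Zassenhaus series} and the \emph{lower $p$-series}. They start
with $\Phi_0=Z_0=Z_1=P_0=P_1=G$ and continue by
\begin{align*}
  \mathcal F\colon&\quad \Phi_n=\Phi_{n-1}^{\,p}\,[\Phi_{n-1},\Phi_{n-1}],\\
  \mathcal Z\colon&\quad Z_n=Z_{\lceil n/p\rceil}^{\,p}
     \prod\nolimits_{0<i<n}[Z_i,Z_{n-i}],\\
  \mathcal L\colon&\quad P_n=P_{n-1}^{\,p}\,[P_{n-1},G].
\end{align*}
We write $Z_n(G)$ and so on to specify the group. By induction,
$P_n(G)\subseteq Z_n(G)$ for all~$n$.

The problem of determining the spectra of free pro-$p$ groups goes back
to \cite{BaSh97} and \cite[\S4.6]{Sh00}. It was solved, for $\mathcal F$
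and $\mathcal Z$, by Garaialde Oca\~na, Garrido and
Klopsch~\cite{GaGaKl20}. The main results of that paper are its theorems
on full spectra, and we give new proofs of all of them. (Its
Greenberg-type theorem and its results on normal spectra are neither
used nor reproved here.) We begin with \cite[Thm.~1.2]{GaGaKl20}, to
which we add that the dimensions can be taken to be strong.

\begin{Thm}\label{thm:Frattini}
  Let $G=E_1\times\ldots\times E_r$, where $r\ge1$ and each $E_j$ is a
  finitely generated pro-$p$ group with $\RG(E_j)>0$. Then
  $\hspec^{\mathcal F}(G)=[0,1]$, and every value is attained as a
  strong Hausdorff dimension.
\end{Thm}

The other two theorems concern free pro-$p$ groups and Demushkin pro-$p$
groups, always of finite rank. The presentations of the latter are
recalled in Section~\ref{sec:verbal}.

\begin{Defi*}
  For a set $\mathcal W$ of group words, let $\mathcal W(G)$ be the
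  closed subgroup generated by their values in~$G$. A filtration is
  \emph{iterated verbal} if there are sets of words $\mathcal W_n$ such
  that $G_{n+1}=\mathcal W_n(G_n)$ for all $n\ge0$.
\end{Defi*}

The next statement is \cite[Thm.~1.4]{GaGaKl20}, with the same addition.

\begin{Thm}\label{thm:verbal}
  Let $G=E_1\times\ldots\times E_r$ be non-soluble, where each $E_j$ is
  a free or a Demushkin pro-$p$ group. Then
  $\hspec^{\mathcal S}(G)=[0,1]$ for every iterated verbal
  filtration~$\mathcal S$, and every value is attained as a strong
  Hausdorff dimension.
\end{Thm}

Most of the work in \cite{GaGaKl20} goes into the Zassenhaus series.
Theorems~1.3 and~1.5 and Corollary~1.6 of that paper are the case
$\mathcal S=\mathcal Z$ of the following result.

\begin{Thm}\label{thm:Zassenhaus}
  Let $G=E_1\times\ldots\times E_r$ be non-soluble, where each $E_j$ is
  a free or a Demushkin pro-$p$ group. Let $\mathcal S$ be a filtration
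  whose terms satisfy $P_n(G)\subseteq G_n\subseteq Z_n(G)$. Then
  $\hspec^{\mathcal S}(G)=[0,1]$. In particular,
  \[
    \hspec^{\mathcal Z}(G)=\hspec^{\mathcal L}(G)=[0,1].
  \]
\end{Thm}

Let us compare this with earlier work. For free groups, the proof in
\cite{GaGaKl20} rests on the structure and growth of subalgebras and
subideals of free (restricted) Lie algebras~\cite{Ku72,BaOl15}. It
returns to groups by the power-commutator factorisations
of~\cite{ErJZ13}. For Demushkin groups it also needs Labute's theorems
on one-relator Lie algebras and on mild groups~\cite{La95,La06}, and
separate computations for $p=2$. De las Heras, Klopsch and
Thillaisundaram \cite[Thm.~1.1]{HeKlTh25} adapted the Lie-theoretic
method to the lower $p$-series of products of free groups. They posed
the corresponding problem for groups of positive rank gradient, and in
particular for Demushkin groups. Theorem~\ref{thm:Zassenhaus} settles
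the Demushkin case, though not the general one. Its proof uses none of
the results just listed. Apart from the defining relations of the
groups, it needs only Jennings' formula and the Golod--Shafarevich
inequality.

\medskip

\noindent\textit{General Strategy and Organisation.}
In Section~\ref{sec:Frattini} we build a subgroup of prescribed
dimension through its finite images, enlarging it whenever it falls
below the target size. This is a variant of the construction of Klopsch,
Thillaisundaram and Zugadi-Reizabal \cite[Prop.~5.2 and
Thm.~5.4]{KlThZR19}, on which \cite{GaGaKl20} relies. Their theorem
requires control over all finitely generated closed subgroups of a large
closed subgroup. Our simplification comes from asking for less, in two
ways.

First, the subgroups that occur in the construction have few generators.
Schreier's bound then gives Theorem~\ref{thm:Frattini} directly, as well
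as Theorem~\ref{thm:verbal} in Section~\ref{sec:verbal}. The comparison
of Schreier's bound with the rank gradient, and the use of direct powers
for verbal filtrations, are ideas from \cite[\S\S2--3]{GaGaKl20}. But we
need no normal subgroup of infinite index, which was obtained there by
means of~\cite{BaSP13}.

Second, the generators can be chosen in any abstract subgroup $\Lambda$
whose closure has strong dimension~$1$. We use this in
Section~\ref{sec:Zassenhaus}. For instance, in the free pro-$p$ group on
$x,y$ we let $\Lambda$ be generated by $y,[y,x],[y,x,x],\ldots$, of
weights $1,2,3,\ldots$. Since
\[
  \tfrac12+\tfrac14+\tfrac18+\ldots=1,
\]
the words in any \emph{finitely many} of these generators, counted by
weight, grow at an exponential rate less than~$2$. On the other hand,
$\ell_n(G)$ has growth rate~$2$. These generators are familiar from
Lazard elimination \cite[Ch.~II, \S2.9]{Bo89}, and weighted counts of
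generators are standard in Golod--Shafarevich
theory~\cite{Er12,ErJZ13}. A drop in the growth rate also underlies the
results on Lie subalgebras in \cite{NeScSh00,BaOl15} and
\cite[\S5]{GaGaKl20}. We need only an upper bound for explicitly given
generators, so we never have to prove that a subgroup or a subalgebra is
free.

\section{Subgroups of prescribed dimension and the Frattini
  series}\label{sec:Frattini}

This section contains the construction common to all three theorems,
followed by the proof of Theorem~\ref{thm:Frattini}. Throughout, $G$ is
an infinite finitely generated pro-$p$ group with a filtration $G_n$,
$n\ge0$. We use the notation $\ell_n(K)=\log_p|KG_n:G_n|$ also for
abstract subgroups~$K$.

\subsection{The construction}

Fix an abstract subgroup $\Lambda\le G$ and $\alpha\in(0,1)$, and put
\[
  a_n=\lfloor\alpha\,\ell_n(\Lambda)\rfloor .
\]
Call an abstract subgroup $K\le\Lambda$ \emph{$n$-exact} if it can be
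generated by $a_n$ elements and $\ell_n(K)=a_n$. A group of order
$p^{a_n}$ can be generated by $a_n$ elements. Hence every subgroup of
that order in $\Lambda G_n/G_n$ is the image of an $n$-exact subgroup.
In particular, $n$-exact subgroups exist for all~$n$.

\begin{Prop}\label{prop:construction}
  Suppose that, for all sufficiently large $n$ and every $n$-exact
  subgroup $K$, there is $m>n$ with
  $\ell_m(K)\le\alpha\,\ell_m(\Lambda)$. Then there is
  $H\le_\mathrm{c}G$ such that $\ell_n(H)\ge a_n$ for all large $n$,
  with equality for infinitely many~$n$. If one can always take $m=n+1$,
  then equality holds for all large~$n$.
\end{Prop}

\begin{proof}
  Let $K$ be $n$-exact, with $n$ large. Since the $\ell_m(K)$ are
  integers, there is a least $m>n$ with $\ell_m(K)\le a_m$. Thus
  $\ell_i(K)\ge a_i$ for $n\le i<m$. Let $L$ be the full preimage of
  $KG_{m-1}/G_{m-1}$ in $\Lambda G_m/G_m$. Then
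  \[
    \log_p|L|\ \ge\ a_{m-1}+\ell_m(\Lambda)-\ell_{m-1}(\Lambda)\ \ge\ a_m .
  \]
  Maximal subgroups of finite $p$-groups have index $p$, so some group
  between $KG_m/G_m$ and $L$ has order $p^{a_m}$. It is the image of an
  $m$-exact subgroup $K'$, and $K'G_{m-1}=KG_{m-1}$.

  Repeating this step, we obtain $n_1<n_2<\ldots$ and $n_j$-exact
  subgroups $K_j$. For $n_j\le i<n_{j+1}$ put $H_i=K_jG_i/G_i$. Then
  $|H_i|\ge p^{a_i}$, with equality for $i=n_j$, and each $H_{i+1}$ maps
  onto $H_i$. The closed subgroup $H=\varprojlim H_i$ has image $H_i$ in
  $G/G_i$, as required. If $m=n+1$ always works, then the $n_j$ are
  consecutive integers.
\end{proof}

\subsection{Groups of positive rank gradient}

The following criterion serves for both Theorem~\ref{thm:Frattini} and
Theorem~\ref{thm:verbal}.

\begin{Prop}\label{prop:strong}
  Suppose that there is $C>0$ such that, for all $n,k\ge1$, every
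  $k$-generated subgroup $Q\le G_n/G_{n+1}$ satisfies
  \begin{equation}\label{equ:layers}
    \log_p|Q|\le\frac{Ck}{|G:G_n|}\,\log_p|G_n:G_{n+1}| .
  \end{equation}
  Then every $\alpha\in[0,1]$ is the strong Hausdorff dimension of a
  closed subgroup.
\end{Prop}

\begin{proof}
  We may assume that $0<\alpha<1$. Take $\Lambda=G$ and write
  $\ell_n=\ell_n(G)$. If $K$ is $n$-exact, then $K\cap G_n$ has index
  $p^{a_n}$ in $K$. By Schreier's lemma it is generated by
  $a_np^{a_n}\le\ell_np^{\alpha\ell_n}$ elements. Applying
  \eqref{equ:layers} to its image in $G_n/G_{n+1}$, we obtain
  \[
    \ell_{n+1}(K)\le\alpha\ell_n+
    C\ell_n\,p^{-(1-\alpha)\ell_n}\,(\ell_{n+1}-\ell_n).
  \]
  For large $n$ we have $C\ell_np^{-(1-\alpha)\ell_n}\le\alpha$, and
  then $\ell_{n+1}(K)\le\alpha\ell_{n+1}$.
  Proposition~\ref{prop:construction} yields $H\le_\mathrm{c}G$ with
  $\ell_n(H)=\lfloor\alpha\ell_n\rfloor$ for all large~$n$.
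\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Frattini}]
  First let $r=1$, and put $G_n=\Phi_n(G)$. The group $G_n/G_{n+1}$ is
  elementary abelian of rank $\dd(G_n)\ge\RG(G)\,|G:G_n|$, and its
  $k$-generated subgroups have order at most $p^k$. So
  Proposition~\ref{prop:strong} applies with $C=1/\RG(G)$.

  In general, choose for each $j$ a subgroup $H_j\le_\mathrm{c}E_j$ of
  strong dimension $\alpha$ in $E_j$, and put $H=\prod_jH_j$. Since
  $\Phi_n(G)=\prod_j\Phi_n(E_j)$, the ratio $\ell_n(H)/\ell_n(G)$ is a
  weighted mean of the ratios $\ell_n(H_j)/\ell_n(E_j)$. Hence it tends
  to~$\alpha$.
\end{proof}

\section{Free and Demushkin groups and iterated verbal
  filtrations}\label{sec:verbal}

Here we recall the standard facts about the groups in question and then
deduce Theorem~\ref{thm:verbal}. Commutators are left-normed, with
$[y,x]=y^{-1}y^x$ and $y^x=x^{-1}yx$.

Let $E$ be a free or a Demushkin pro-$p$ group with $\dd(E)=d$. Put
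$e=0$ in the first case and $e=1$ in the second. Then $E$ has a
presentation with generators $x_1,\ldots,x_d$ and $e$ relators. By the
classification due to Demushkin, Serre and Labute (see~\cite{La67}), for
$e=1$ the relator can be taken to be
\begin{equation}\label{equ:relators}
  \begin{aligned}
    &x_1^{\,q}\,[x_1,x_2]\,x_3^{\,q'}\,[x_3,x_4][x_5,x_6]\cdots[x_{d-1},x_d]
      &&\text{if $d$ is even,}\\
    &x_1^{\,2}\,x_2^{\,q}\,[x_2,x_3][x_4,x_5]\cdots[x_{d-1},x_d]
      &&\text{if $d$ is odd,}
  \end{aligned}
\end{equation}
where $q,q'\in p\Z_p$. Odd $d$ occurs only for $p=2$, and factors
involving an index greater than $d$ are omitted. Every open subgroup $U$
of an infinite group $E$ is again free, respectively Demushkin, and
\begin{equation}\label{equ:index}
  \dd(U)-1-e=|E:U|\,(d-1-e);
\end{equation}
see \cite[Ch.~I, \S4]{Se97}.

We call $E$ \emph{elementary} if $d\le e+1$. In this case $E$ is
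procyclic-by-procyclic: either $d\le1$, or the relation reads
$x_1^{\,x_2}=x_1^{\,1-q}$. Thus an elementary group is soluble and all
its closed subgroups are $2$-generated. In particular, the products in
Theorems~\ref{thm:verbal} and~\ref{thm:Zassenhaus} have at least one
non-elementary factor. Non-elementary groups are infinite, because they
have more generators than relators and hence map onto~$\Z_p$.

\begin{Lem}\label{lem:powers}
  Let $E$ be non-elementary, let $U\le_\mathrm{o}E$, and let
  $\mathcal W$ be a set of words such that $\mathcal W(U)$ is open. Let
  $Q$ be a $k$-generated finite $p$-group with $\mathcal W(Q)=1$, where
  $1\le k\le|E:U|/2$. Then
  \[
    \log_p|Q|\le\frac{4k}{|E:U|}\,\log_p|U:\mathcal W(U)| .
  \]
\end{Lem}

\begin{proof}
  A Demushkin group on $d$ generators maps onto a free pro-$p$ group of
  rank $\lfloor d/2\rfloor$: in \eqref{equ:relators}, kill $x_1$ and the
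  first entry of every commutator. So by \eqref{equ:index}, whether $E$
  is free or Demushkin, $U$ maps onto a free pro-$p$ group of rank at
  least $|E:U|/2$. Hence $U/\mathcal W(U)$ maps onto the direct product
  of $m$ copies of $Q$, where
  $m=\lfloor|E:U|/(2k)\rfloor\ge|E:U|/(4k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:verbal}]
  For $r=1$, condition \eqref{equ:layers} holds with $C=4$. Indeed, it
  follows from Lemma~\ref{lem:powers} if $k\le|G:G_n|/2$, and it is
  trivial otherwise. So Proposition~\ref{prop:strong} applies.

  In general, verbal subgroups respect finite direct products. Thus
  $G_n=\prod_jE_{j,n}$, where $E_{j,0}=E_j$ and
  $E_{j,n+1}=\mathcal W_n(E_{j,n})$. Let $E_1$ be non-elementary. If
  $E_j$ is elementary, we apply Lemma~\ref{lem:powers} with $U=E_{1,n}$,
  $Q=E_{j,n}/E_{j,n+1}$ and $k=2$. For large $n$ it gives
  \[
    \ell_{n+1}(E_j)-\ell_n(E_j)\le
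    8\,p^{-\ell_n(E_1)}\big(\ell_{n+1}(E_1)-\ell_n(E_1)\big).
  \]
  As $\ell_n(E_1)\to\infty$, summation shows that
  $\ell_n(E_j)=o(\ell_n(G))$. So the elementary factors can be ignored.
  In each of the other factors choose a subgroup of strong dimension
  $\alpha$. As in the proof of Theorem~\ref{thm:Frattini}, their product
  has strong dimension $\alpha$ in~$G$.
\end{proof}

\section{Free and Demushkin groups and the Zassenhaus
  series}\label{sec:Zassenhaus}

In this section we prove Theorem~\ref{thm:Zassenhaus}. From the previous
sections we use only Proposition~\ref{prop:construction} and the
presentations~\eqref{equ:relators}.

\begin{Not}
  Let $E$ be a non-elementary free or Demushkin group with parameters
  $d$ and $e$, so that $d\ge e+2$. We write $\lambda=\lambda(E)\ge2$ for
  the larger root of $T^2-dT+e$, and $\lambda'\ge0$ for the smaller one.
  The terms of the lower central series are denoted by~$\gamma_i$.
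\end{Not}

\subsection{A lower bound for the whole group}

Let $I$ be the augmentation ideal of the completed group algebra
$A=\F_p[\![E]\!]$, and put
\[
  s_n=\dim_{\F_p}A/I^n,\qquad c_i=\log_p|Z_i(E):Z_{i+1}(E)| .
\]
We use two classical facts. The first is Jennings' formula
\cite[Thm.~12.16]{DDMS99}, valid for every finitely generated pro-$p$
group:
\begin{equation}\label{equ:Jennings}
  \sum_{n\ge0}(s_{n+1}-s_n)\,t^n=
  \prod_{i\ge1}\big(1+t^i+\ldots+t^{(p-1)i}\big)^{c_i}.
\end{equation}
The second is the Golod--Shafarevich inequality (see \cite[\S7.7]{Ko02}
or~\cite{Er12}). It holds for every pro-$p$ presentation with $d$
generators and $e$ relators in the Frattini subgroup of the free group:
\begin{equation}\label{equ:GS}
  s_{n+1}\ge1+d\,s_n-e\,s_{n-1}\qquad\text{for $n\ge1$.}
\end{equation}
It results from counting dimensions in the exact sequence
$(A/I^{n-1})^e\to(A/I^n)^d\to I/I^{n+1}\to0$ given by the presentation.
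We combine the two facts in the usual way.

\begin{Lem}\label{lem:lower}
  Put $z_n=\log_p|E:Z_n(E)|$. Then
  \begin{enumerate}[\rm(1)]
  \item $z_n/\mu^n$ is unbounded whenever $1<\mu<\lambda$;
  \item $z_n/n\to\infty$ as $n\to\infty$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  From \eqref{equ:GS} we get
  $s_{n+1}-\lambda s_n\ge\lambda'(s_n-\lambda s_{n-1})$. Since $s_0=0$
  and $s_1=1$, induction gives $s_{n+1}\ge\lambda s_n$, and so
  $s_{n+1}\ge\lambda^n$. Let $1/\lambda<t<1$. The terms of degree at
  most $n$ in \eqref{equ:Jennings} involve only the factors with
  $i\le n$. Hence
  \[
    (\lambda t)^n\le\sum_{i=0}^n(s_{i+1}-s_i)\,t^i
    \le\prod_{i=1}^n(1-t^i)^{-c_i}
    \le\exp\Big(\frac1{1-t}\sum_{i=1}^nc_it^i\Big).
  \]
  With $\varepsilon=(1-t)\ln(\lambda t)>0$, this gives
  \begin{equation}\label{equ:linear}
    \sum_{i=1}^nc_it^i\ge\varepsilon n\qquad\text{for all $n\ge1$.}
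  \end{equation}
  Note that $z_{n+1}=c_1+\ldots+c_n$. If $z_n=O(\mu^n)$, then the
  left-hand side of \eqref{equ:linear} is bounded for
  $1/\lambda<t<1/\mu$, a contradiction. This proves~(1). Next,
  \eqref{equ:linear} implies $\varepsilon n\le z_m+t^mz_{n+1}$ for
  $1\le m\le n$. Thus $\varliminf z_n/n\ge\varepsilon t^{-m}$ for every
  $m$, which proves~(2).
\end{proof}

\subsection{An upper bound for subgroups generated by commutators}

\begin{Lem}\label{lem:upper}
  Let $G$ be a finitely generated pro-$p$ group with a filtration such
  that $P_n(G)\subseteq G_n$ for all $n$. Let $K$ be generated by
  $y_1,\ldots,y_k$, where $y_s\in\gamma_{w_s}(G)$ and $w_s\ge1$. If
  $0<t<1$ and $\sigma=\sum_st^{w_s}<1$, then
  $\ell_n(K)\le n\,t^{-n}/(1-\sigma)$ for all $n\ge1$.
\end{Lem}

\begin{proof}
  Put $Q=KG_n/G_n$. Each abelian group $\gamma_j(Q)/\gamma_{j+1}(Q)$ is
  generated by the images of the commutators $[y_{s_1},\ldots,y_{s_j}]$.
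  Such a commutator lies in $\gamma_w(G)$, where
  $w=w_{s_1}+\ldots+w_{s_j}$. Since $P_n(G)\subseteq G_n$, its image in
  $Q$ has order at most $p^n$, and is trivial unless $w<n$. So
  $\log_p|Q|$ is at most $n$ times the number of tuples
  $(s_1,\ldots,s_j)$, of any length, with $w<n$. This number is at most
  \[
    \sum_{j\ge1}\ \sum_{s_1,\ldots,s_j}t^{\,w_{s_1}+\ldots+w_{s_j}-n}
    =t^{-n}\sum_{j\ge1}\sigma^j\le\frac{t^{-n}}{1-\sigma}.\qedhere
  \]
\end{proof}

The two bounds fit together because of the following observation.

\begin{Lem}\label{lem:generators}
  There is an infinite family of elements $y_s\in\gamma_{w_s}(E)$, with
  $w_s\ge1$, such that
  \begin{enumerate}[\rm(1)]
  \item $\sum_s\lambda^{-w_s}=1$;
  \item the closed subgroup $N$ generated by the $y_s$ is normal in $E$,
    and $E/N$ is procyclic.
  \end{enumerate}
\end{Lem}

\begin{proof}
  Put $x=x_d$. Take the commutators
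  \[
    [x_j,x,\overset{i}{\ldots},x]\quad\text{with weight $i+1$,}
    \qquad\text{for $1\le j\le d-1-e$ and $i\ge0$.}
  \]
  If $e=1$, add $x_{d-1}$ with weight~$1$. The family is infinite,
  because $d\ge e+2$. For $0<t<1$ we have
  \[
    1-\sum_st^{w_s}=1-et-\frac{(d-1-e)\,t}{1-t}=\frac{1-dt+et^2}{1-t},
  \]
  and this vanishes at $t=1/\lambda$. Thus (1) holds.

  The group $N$ contains $x_1,\ldots,x_{d-1}$, so for (2) it suffices to
  show that $x$ normalises $N$. Each of the displayed commutators $y$
  satisfies $y^x=y[y,x]\in N$. If $e=1$, the relator
  \eqref{equ:relators} has the form $u\,[x_{d-1},x]$, where $u$ involves
  only $x_1,\ldots,x_{d-1}$. Then $x_{d-1}^{\,x}=x_{d-1}u^{-1}\in N$ as
  well. Hence $N^x\subseteq N$, and equality follows by comparing orders
  in the finite quotients of~$E$.
\end{proof}

\subsection{The Hausdorff spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:Zassenhaus}]
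  Let $E_1,\ldots,E_h$ be the non-elementary factors, numbered so that
  $\lambda=\lambda(E_1)$ is the largest of the $\lambda(E_j)$. For
  $j\le h$, let $\Lambda_j\le E_j$ be the abstract subgroup generated by
  the family from Lemma~\ref{lem:generators}, and put
  $\Lambda=\Lambda_1\times\ldots\times\Lambda_h$. From
  $G_n\subseteq Z_n(G)$ we get $\ell_n(G)\ge\log_p|E_1:Z_n(E_1)|$. So
  both assertions of Lemma~\ref{lem:lower} hold for $\ell_n(G)$ in place
  of~$z_n$.

  The closure $\overline\Lambda$ is normal in $G$, and
  $G/\overline\Lambda$ has a subnormal series with at most $2r$ factors,
  all procyclic. As $G/G_n$ has exponent at most $p^n$, it follows that
  $\ell_n(G)-\ell_n(\Lambda)\le2rn$. By Lemma~\ref{lem:lower}\,(2),
  \begin{equation}\label{equ:Lambda}
    \ell_n(\Lambda)/\ell_n(G)\to1\qquad\text{as $n\to\infty$.}
  \end{equation}

  Let $K\le\Lambda$ be finitely generated. Then
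  $K\le K_1\times\ldots\times K_h$, where each $K_j$ is generated by a
  finite part of the family defining $\Lambda_j$. Over each of these
  finite parts we have
  \[
    \sum\lambda^{-w_s}\le\sum\lambda(E_j)^{-w_s}<1 .
  \]
  By continuity, there is $t$ with $1/\lambda<t<1$ such that
  $\sum t^{w_s}<1$ for each of them. Choose $\mu$ with
  $1/t<\mu<\lambda$. Lemma~\ref{lem:upper} gives
  $\ell_n(K)\le\sum_j\ell_n(K_j)=O(\mu^n)$. By
  Lemma~\ref{lem:lower}\,(1) and \eqref{equ:Lambda}, we conclude that
  \[
    \varliminf_{n\to\infty}\ \ell_n(K)/\ell_n(\Lambda)=0 .
  \]

  Thus Proposition~\ref{prop:construction} applies for every
  $\alpha\in(0,1)$. It yields $H\le_\mathrm{c}G$ with
  $\varliminf\ell_n(H)/\ell_n(\Lambda)=\alpha$, and
  $\hdim_G^{\mathcal S}(H)=\alpha$ by \eqref{equ:Lambda}. The trivial
  subgroup and $G$ supply the values $0$ and~$1$.
\end{proof}

\begin{thebibliography}{99}

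\bibitem{Ab94}
A.~G.~Abercrombie.
\newblock Subgroups and subrings of profinite rings.
\newblock {\em Math.\ Proc.\ Cambridge Philos.\ Soc.}, 116(2):209--222, 1994.

\bibitem{BaOl15}
Yu.~Bahturin and A.~Olshanskii.
\newblock Growth of subalgebras and subideals in free Lie algebras.
\newblock {\em J.\ Algebra}, 422:277--305, 2015.

\bibitem{BaSP13}
Y.~Barnea and J.-C.~Schlage-Puchta.
\newblock On $p$-deficiency in groups.
\newblock {\em J.\ Group Theory}, 16(4):497--517, 2013.

\bibitem{BaSh97}
Y.~Barnea and A.~Shalev.
\newblock Hausdorff dimension, pro-$p$ groups, and Kac--Moody algebras.
\newblock {\em Trans.\ Amer.\ Math.\ Soc.}, 349(12):5073--5091, 1997.

\bibitem{Bo89}
N.~Bourbaki.
\newblock {\em Lie groups and Lie algebras, Chapters 1--3}.
\newblock Springer, Berlin, 1989.

\bibitem{DDMS99}
J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann, and D.~Segal.
\newblock {\em Analytic pro-$p$ groups}.
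\newblock Cambridge University Press, Cambridge, second edition, 1999.

\bibitem{Er12}
M.~Ershov.
\newblock Golod--Shafarevich groups: a survey.
\newblock {\em Internat.\ J.\ Algebra Comput.}, 22(5):1230001, 2012.

\bibitem{ErJZ13}
M.~Ershov and A.~Jaikin-Zapirain.
\newblock Groups of positive weighted deficiency and their applications.
\newblock {\em J.\ reine angew.\ Math.}, 677:71--134, 2013.

\bibitem{GaGaKl20}
O.~Garaialde Oca\~na, A.~Garrido, and B.~Klopsch.
\newblock Pro-$p$ groups of positive rank gradient and Hausdorff dimension.
\newblock {\em J.\ London Math.\ Soc.}, 101(3):1008--1040, 2020;
\texttt{arXiv:1901.03101}.

\bibitem{HeKlTh25}
I.~de las Heras, B.~Klopsch, and A.~Thillaisundaram.
\newblock On the Hausdorff spectra of free pro-$p$ groups and certain
$p$-adic analytic groups.
\newblock Preprint (2025): \texttt{arXiv:2505.16417}.

\bibitem{KlThZR19}
B.~Klopsch, A.~Thillaisundaram, and A.~Zugadi-Reizabal.
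\newblock Hausdorff dimensions in $p$-adic analytic groups.
\newblock {\em Israel J.\ Math.}, 231:1--23, 2019.

\bibitem{Ko02}
H.~Koch.
\newblock {\em Galois theory of $p$-extensions}.
\newblock Springer, Berlin, 2002.

\bibitem{Ku72}
G.~P.~Kukin.
\newblock The subalgebras of free Lie $p$-algebras.
\newblock {\em Algebra and Logic}, 11(5):294--303, 1972.

\bibitem{La67}
J.~P.~Labute.
\newblock Classification of Demushkin groups.
\newblock {\em Canad.\ J.\ Math.}, 19:106--132, 1967.

\bibitem{La95}
J.~P.~Labute.
\newblock Free ideals of one-relator graded Lie algebras.
\newblock {\em Trans.\ Amer.\ Math.\ Soc.}, 347(1):175--188, 1995.

\bibitem{La06}
J.~P.~Labute.
\newblock Mild pro-$p$-groups and Galois groups of $p$-extensions of $\mathbb Q$.
\newblock {\em J.\ reine angew.\ Math.}, 596:155--182, 2006.

\bibitem{NeScSh00}
M.~F.~Newman, C.~Schneider, and A.~Shalev.
\newblock The entropy of graded algebras.
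\newblock {\em J.\ Algebra}, 223(1):85--100, 2000.

\bibitem{Se97}
J.-P.~Serre.
\newblock {\em Galois cohomology}.
\newblock Springer, Berlin, 1997.

\bibitem{Sh00}
A.~Shalev.
\newblock Lie methods in the theory of pro-$p$ groups.
\newblock In {\em New horizons in pro-$p$ groups}, pages 1--54.
Birkh\"auser, Boston, MA, 2000.

\end{thebibliography}
\end{document}
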